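# Stable Deformations of $T\oplus\mathcal O$ on Calabi–Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that on a non-rigid Calabi–Yau threefold $X$ the bundle $T_X\oplus\mathcal O_X$ need not deform to a stable bundle. When $\pi_1(X)$ is infinite, we determine all $k\ge1$ for which $T_X\oplus\mathcal O_X^k$ does. When $\pi_1(X)$ is finite, we show that $T_X\oplus\mathcal O_X$ does as soon as a nonzero class in $H^1(T_X)$ vanishes on a divisor. This applies in particular to the general member of each of Batyrev's families.*

Compactifying the heterotic string on a Calabi–Yau threefold $X$ calls for stable bundles with $c_1=0$ and $c_2=c_2(X)$. Witten [W] proposed to obtain such bundles, of rank 4 or 5, by deforming $T_X\oplus\mathcal O_X$ or $T_X\oplus\mathcal O_X^2$. These bundles also lead to solutions of the Hull–Strominger system ([LY], [AG]).

Stable deformations of this kind were constructed on the quintic by Huybrechts [H], and on the quintic and a complete intersection in $\mathbb P^3\times\mathbb P^3$ by Li and Yau [LY]. These constructions, like the related monads of the physics literature (e.g. [DG]), perturb the Jacobian matrix of the equations of $X$. For an arbitrary $X$ there is one evident necessary condition, namely $H^1(T_X)\ne0$, and the question arises whether it is sufficient. We show that for Calabi–Yau threefolds in the sense of [H] it is not, and we solve the problem completely, in all ranks, when $\pi_1(X)$ is infinite. When $\pi_1(X)$ is finite we give an intrinsic criterion for existence. It covers large classes of threefolds, but we do not decide this case in full.

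The existence proofs rest on two facts. A stable bundle is obtained once one deforms an extension of $T_X$ by $\mathcal O_X^k$ so as to destroy its sections. And the triviality of $K_X$, together with $H^1(\mathcal O_X)=0$, removes the obstructions to certain deformations of this kind. The nonexistence proofs take place on an étale cover.

**Definition 1.** A *Calabi–Yau threefold* is a smooth connected complex projective threefold $X$ with $K_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. We fix any ample class on $X$, and *stable* means slope stable for this class. A vector bundle $F$ *has stable deformations* if there are a smooth connected pointed curve $(C,0)$ and a vector bundle $\mathcal E$ on $X\times C$ such that $\mathcal E_0\cong F$ and $\mathcal E_t$ is stable for general $t$.

*Remarks.*

1. Equivalently, $F$ lies in the closure of the stable locus of a suitable Quot scheme. This closure is invariant under the linear group, and an extension degenerates to the split one. So if some extension of $F'$ by $F''$ has stable deformations, then so does $F'\oplus F''$.

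2. If $T_X\oplus\mathcal O_X^k$ has stable deformations, then
$$k\le\min\big(h^{1,1}(X),\,h^{2,1}(X)\big).\tag{$*$}$$
Indeed, near $0$ the cohomology of $\mathcal E_t$ is computed by a complex of free modules of ranks $h^i(\mathcal E_0)$. Since $H^0(\mathcal E_t)=0$ for general $t$, we get $k\le h^0(\mathcal E_0)\le h^1(\mathcal E_0)=h^{2,1}(X)$. The other inequality comes from $\mathcal E^*$.

3. If $\pi_1(X)$ is finite, the Ricci-flat metrics on $X$ have holonomy $SU(3)$, so $T_X$ is stable. Otherwise $X$ is a free quotient of one of two types ([Be], [OS]).

   - *Type A.* Here $X=Y/G$ with $Y$ an abelian threefold. By [OS], one may take for $G$ either $(\mathbb Z/2)^2$ or the dihedral group $D_8$ of order 8. The linear part of the action is the complexification of the usual embedding $G\subset SO(3)$.
   - *Type K.* Here $X=(S\times E)/G$, where $S$ is a K3 surface, $E$ is an elliptic curve, and $G$ acts diagonally. The number $h=h^{1,1}(X)=h^{2,1}(X)$ takes exactly the values $3,4,5,7,11$ ([OS], [HK]).

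Our results are as follows.

**Theorem 2.** *Let $X$ be a Calabi–Yau threefold with infinite fundamental group, and let $k\ge1$.*

(i) *If $X$ is of type A with $G=D_8$, then $T_X\oplus\mathcal O_X^k$ has no stable deformations, although $h^{1,1}(X)=h^{2,1}(X)=2$.*

(ii) *If $X$ is of type A with $G=(\mathbb Z/2)^2$, then $T_X\oplus\mathcal O_X^k$ has stable deformations if and only if $k=1$.*

(iii) *If $X$ is of type K, then $T_X\oplus\mathcal O_X^k$ has stable deformations if and only if $k\le h-2$.*

**Theorem 3.** *Let $X$ be a Calabi–Yau threefold with finite fundamental group. Let $D_1,\dots,D_k$ be effective divisors with linearly independent classes in $H^2(X,\mathbb C)$, and put $D=\sum D_i$. Suppose that the kernel of*
$$H^1(X,T_X)\to H^1(D,T_X|_D)$$
*has dimension at least $k$. If $k>1$, suppose also that $H^1(\mathcal O_D)=0$. Then $T_X\oplus\mathcal O_X^k$ has stable deformations.*

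**Corollary 4.** *Let $X$ be a Calabi–Yau threefold with finite fundamental group. Then $T_X\oplus\mathcal O_X$ has stable deformations in each of the following cases.*

(i) *$X$ is a hypersurface in a smooth, not necessarily compact, fourfold, its normal bundle $N$ is nontrivial, and the Kodaira–Spencer map $H^0(N)\to H^1(T_X)$ is nonzero.*

(ii) *$X$ contains a smooth surface $D$ with $h^1(T_D)+h^1(\mathcal O_D)<h^{2,1}(X)$.*

*Remarks.*

1. Here is a threefold as in Theorem 2(i); see [OS], [CD]. Let $E,E'$ be elliptic curves. Let $\alpha\ne\beta$ be points of order 2 on $E$, and let $\gamma$ be a point of order 4 on $E'$. On
$$Y=(E\times E\times E')/\langle(\alpha+\beta,\alpha+\beta,0)\rangle$$
put
$$a(z)=(z_2,-z_1,z_3+\gamma),\qquad b(z)=(z_2+\alpha,z_1+\beta,-z_3).$$
Then $a^4=b^2=(ab)^2=1$, and none of $a,a^2,b,ab$ has a fixed point, so $D_8$ acts freely. The linear parts have determinant 1 and no common fixed vector. Hence $Y/D_8$ is a Calabi–Yau threefold.

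2. Corollary 4(i) applies to the general hypersurface attached to any four-dimensional reflexive polytope $\Delta$. Such a hypersurface avoids the singularities of Batyrev's ambient fourfold, and it has finite fundamental group [BK]. Its polynomial deformations span a subspace of $H^1(T_X)$ of dimension $l(\Delta)-5-\sum_Fl^*(F)$ [Ba]. Here $l$ counts lattice points and $l^*(F)$ counts those interior to the facet $F$. This number is positive, since $\Delta$ has an interior lattice point and at least five vertices.

3. Corollary 4(ii) applies to every non-rigid $X$ with finite $\pi_1$ that contains a del Pezzo surface of degree at least 5. It also applies to K3 fibrations with $h^{2,1}\ge21$, to abelian surface fibrations with $h^{2,1}\ge7$, and to elliptic fibrations with a section over a smooth surface $B$ when $h^{2,1}>h^1(T_B)$.

4. Wan [Wa] recently used a threefold as in Theorem 2(ii) to answer a different question of [H], on obstructions to deforming $T_X$ itself.

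*Proof of Theorem 3.* Stability will come from the following statement, which we prove last.

**Proposition 5.** *Let $X$ be a polarized smooth projective variety with $H^1(\mathcal O_X)=0$, and let $T$ be a stable bundle of degree $0$ and rank at least $2$. Let*
$$0\to\mathcal O_X^k\to A\to T\to0$$
*be the extension defined by $k$ linearly independent classes in $H^1(T^*)$. Let $\mathcal E$ be a family of bundles over a smooth connected curve $(C,0)$, with $\mathcal E_0=A$ and Kodaira–Spencer class $\xi\in\operatorname{Ext}^1(A,A)$. If $\xi:H^0(A)\to H^1(A)$ is injective, then $\mathcal E_t$ is stable for general $t$.*

Here $H^0(A)=\mathbb C^k$ and $H^0(A^*)=0$, because $H^0(T)=H^0(T^*)=0$. To produce families we use an abstract form of the perturbation of the Jacobian matrix in [H] and [LY].

**Lemma 6.** *Let $A,N$ be vector bundles on a projective variety. Let $j:A\to N$ and $\eta\in\operatorname{Ext}^1(N,A)$ satisfy $j\circ\eta=0$ in $\operatorname{Ext}^1(N,N)$. Then $\eta\circ j\in\operatorname{Ext}^1(A,A)$ is the Kodaira–Spencer class of a family of bundles over a neighborhood of $0$ in $\mathbb A^1$.*

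*Proof.* Represent $\eta$ by $0\to A\to P\xrightarrow{q}N\to0$. The hypothesis says that $j$ extends to a map $\tilde j:P\to N$. The map $q-t\tilde j$ is surjective for $t$ near $0$; let $\mathcal E$ be its kernel. Then $\mathcal E/t^2\mathcal E$ consists of the elements $x+ty$ with $x\in A$, $y\in P$ and $q(y)=j(x)$. As an extension of $A$ by $A$, this is the pullback of $P$ along $j$. ∎

For a line bundle $L$, let $A_L$ be the sheaf of differential operators of order at most one on $L$. It sits in Atiyah's extension
$$0\to\mathcal O_X\to A_L\to T_X\to0,$$
whose class is $c_1(L)\in H^1(\Omega^1_X)$ up to a nonzero constant. A section $s$ of $L$ defines an $\mathcal O_X$-linear map $j_s:A_L\to L$ by evaluating operators on $s$. On $\mathcal O_X$ this map is multiplication by $s$.

The condition $K_X\cong\mathcal O_X$ enters through a classical identity.

**Lemma 7.** *For any line bundle $L$ on a Calabi–Yau threefold, the cup product*
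$$c_1(L):H^1(T_X\otimes L^{-1})\to H^2(L^{-1})$$
*is zero.*

*Proof.* A holomorphic volume form identifies this map, up to sign, with the wedge product
$$H^1(\Omega^2_X\otimes L^{-1})\to H^2(\Omega^3_X\otimes L^{-1}).$$
Let $\nabla'$ be the $(1,0)$ part of a Chern connection on $L^{-1}$, and let $\Theta$ be its curvature. If $\varphi$ is a $\bar\partial$-closed form with values in $L^{-1}$, then $\Theta\wedge\varphi=\bar\partial(\nabla'\varphi)$. ∎

Now let $s_i$ be a section of $L_i=\mathcal O_X(D_i)$ defining $D_i$, and put $L=\mathcal O_X(D)$ and $s=\prod s_i$. Let $A$ be the fibre product of the $A_{L_i}$ over $T_X$. It is the extension of $T_X$ by $\mathcal O_X^k$ given by the independent classes $c_1(L_i)$.

By hypothesis there are $\eta_1,\dots,\eta_k\in H^1(T_X\otimes L^{-1})$ such that the classes $s\eta_i\in H^1(T_X)$ are linearly independent. The obstruction to lifting $\eta_i$ to $H^1(A\otimes L^{-1})$ lies in $H^2(L^{-1})^k$. For $k=1$ it vanishes by Lemma 7. For $k>1$ it vanishes because $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$ gives $H^2(L^{-1})\cong H^1(\mathcal O_D)=0$. Together, the lifts form a class
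$$\eta\in\operatorname{Ext}^1(N,A),\qquad N=L^{\oplus k}.$$

Define $j:A\to N$ by taking as its $i$-th component the composite
$$A\to A_{L_i}\xrightarrow{\ j_{s_i}\ }L_i\xrightarrow{\ \prod_{l\ne i}s_l\ }L.$$
On $\mathcal O_X^k$ the map $j$ is multiplication by $s$. Since $\operatorname{Ext}^1(N,N)=H^1(\mathcal O_X)^{k^2}=0$, Lemma 6 integrates the class $\xi=\eta\circ j$. The composite
$$\mathbb C^k=H^0(A)\xrightarrow{\ \xi\ }H^1(A)\to H^1(T_X)$$
sends the $i$-th basis vector to $s\eta_i$, so it is injective. By Proposition 5, $A$ has stable deformations. Hence so does $T_X\oplus\mathcal O_X^k$. ∎

*Proof of Corollary 4.* In both cases we apply Theorem 3 with $k=1$.

(i) The Kodaira–Spencer map is $g\mapsto g\eta$, where $\eta\in H^1(T_X\otimes N^{-1})$ is the class of the normal sequence. Choose $g$ with $g\eta\ne0$. The divisor $D$ of $g$ is nonzero because $N$ is nontrivial, and $g\eta$ restricts to zero on $D$.

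(ii) The normal bundle of $D$ is $K_D$. Therefore
$$h^1(T_X|_D)\le h^1(T_D)+h^1(K_D)<h^1(T_X).\qquad∎$$

*Proof of Theorem 2.* (i) and (ii). Let $p:Y\to X$ be the covering, and put $\Lambda=\pi_1(Y)$ and $\pi=\pi_1(X)$, so that $\pi/\Lambda=G$.

If $G=(\mathbb Z/2)^2$, then $T_X$ is the sum of the line bundles given by the three nontrivial characters of $G$. Thus $T_X\oplus\mathcal O_X=p_*\mathcal O_Y$, which deforms to $p_*M$ for $M\in\operatorname{Pic}^0(Y)$. For general $M$, the summands of $p^*p_*M=\bigoplus_g g^*M$ are pairwise non-isomorphic line bundles of degree $0$. A saturated subsheaf of degree $0$ is then a partial sum, and no proper nonzero partial sum is $G$-invariant. So $p_*M$ is stable.

Conversely, let $G$ be either group, and let $\mathcal E$ be a stable deformation of $T_X\oplus\mathcal O_X^k$. Take $t$ close to $0$ with $\mathcal E_t$ stable. The rational Chern classes of $\mathcal E_t$ vanish, so by [UY] it comes from an irreducible unitary representation $\rho$ of $\pi$.

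The set of pairs $(M,t)\in\operatorname{Pic}^0(Y)\times C$ with $\operatorname{Hom}(M,p^*\mathcal E_t)\neq0$ is closed, and over $t=0$ it contains only $M=\mathcal O_Y$. Hence any character $\psi$ occurring in $\rho|_\Lambda$ is close to $1$. Write $\psi=\exp(iv)$ with $v\in\operatorname{Hom}(\Lambda,\mathbb R)$ small. Then $\psi$ and $v$ have the same stabilizer $\Gamma\subset G$.

Let $\pi_\Gamma\subset\pi$ be the preimage of $\Gamma$. By Clifford's theorem, $\rho$ is induced from an irreducible representation $\tau$ of $\pi_\Gamma$ on which $\Lambda$ acts by the scalar $\psi$. If $v=0$, then $\rho$ is an irreducible representation of $G$ and has rank at most 2, which is absurd. So $v\ne0$.

As a $G$-module, $\operatorname{Hom}(\Lambda,\mathbb R)$ is the sum of two copies of $\mathbb R^3$. Hence $\Gamma$ is either trivial or the group of all rotations in $G$ about some axis. In particular $\Gamma$ is cyclic. The image of $\tau$ is therefore abelian, $\tau$ has rank one, and
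$$k+3=[G:\Gamma].$$
For $G=(\mathbb Z/2)^2$ this forces $k=1$, which proves (ii).

Now let $G=D_8$. Its linear representation is the sum of two distinct real irreducible representations, so $h^{1,1}(X)=h^{2,1}(X)=2$. By $(*)$ we have $k\le2$. Hence $k=1$ and $\Gamma$ has order 2. The central involution has the same axis as a rotation $a$ of order 4, so $\Gamma$ is not central, and $\Gamma\cap\langle a\rangle=1$.

Since $v$ is $\Gamma$-invariant, it extends to a homomorphism $\tilde v:\pi_\Gamma\to\mathbb R$. For $u\in[0,1]$ put
$$\rho_u=\operatorname{Ind}_{\pi_\Gamma}^{\pi}\big(\tau\cdot\exp(-iu\tilde v)\big).$$
As $b_1(X)=0$, the group $\pi$ has only finitely many characters, so $\det\rho_u$ does not depend on $u$. The representation $\rho_1$ factors through $G$ and is induced from a character of $\Gamma$. In it, $a$ permutes four basis vectors cyclically, so $\det\rho_1(a)=-1$.

Thus $\det\rho$ is a nontrivial unitary character, and $\det\mathcal E_t\not\cong\mathcal O_X$. But $\det\mathcal E_0\cong\mathcal O_X$ and $\operatorname{Pic}(X)$ is discrete. This contradiction proves (i).

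(iii) Let $\chi$ be the character by which $G$ acts on $H^0(T_E)$. If $\chi(g)\ne1$, then $g$ has a fixed point on $E$, hence none on $S$. By the holomorphic Lefschetz formula, $g$ then acts on $H^0(K_S)$ by $-1$. Since $G$ preserves the volume form of $S\times E$, we get $\chi^2=1$, and $G$ acts on $H^0(K_S)$ and $H^2(\mathcal O_S)$ by $\chi$. Also $\chi\ne1$, because $H^1(\mathcal O_X)=0$.

By the Künneth formula, $H^1(T_S)^G$ and $H^1(\Omega^1_S)^G$ both have dimension $h-1$. Since $\Omega_S^1\cong T_S\otimes\chi$ equivariantly, we obtain:
$$\text{$1$ and $\chi$ each occur $h-1$ times in $H^1(T_S)$, and likewise in $H^1(\Omega^1_S)$.}\tag{$**$}$$
Put $U=1^{\oplus k}\oplus\chi$. The pullback of $T_X\oplus\mathcal O_X^k$ to $S\times E$ is the pullback from $S$ of the $G$-bundle $T_S\oplus(U\otimes\mathcal O_S)$.

Suppose first that $k\le h-2$. An equivariant injection $U^*\to H^1(\Omega^1_S)$ defines an extension of $G$-bundles
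$$0\to U\otimes\mathcal O_S\to A\to T_S\to0,$$
with $H^0(A)=U$ and $H^0(A^*)=0$. As $T_S$ is stable, we have $\operatorname{Hom}(A,T_S)=\mathbb C$. The map $\operatorname{Hom}(A,A)\to\operatorname{Hom}(A,T_S)$ is injective, hence bijective, so $A$ is simple. By Serre duality, $\operatorname{Ext}^2(T_S,A)\to\operatorname{Ext}^2(A,A)$ is injective. Consequently the restriction
$$\operatorname{Ext}^1(A,A)\to\operatorname{Hom}(U,H^1(A))$$
is surjective.

Now $H^1(A)$ is the kernel of $H^1(T_S)\to U\otimes H^2(\mathcal O_S)$, and the target is $\chi^{\oplus k}\oplus1$. By $(**)$, $H^1(A)$ contains $1^{\oplus(h-2)}\oplus\chi^{\oplus(h-1-k)}$, and so it contains $U$. Hence there is an invariant class $\xi\in\operatorname{Ext}^1(A,A)$ that is injective on $H^0(A)$.

Simple bundles on a K3 surface have unobstructed deformations [M2]. Take a $G$-linearized ample bundle $\mathcal O_S(1)$ and $m\gg0$. The Quot scheme of $H^0(A(m))\otimes\mathcal O_S(-m)$ is then smooth at $A$. Its $G$-fixed locus is smooth too, and the tangent space of that locus maps onto $\operatorname{Ext}^1(A,A)^G$. So $\xi$ is tangent to a family $A_t$ of $G$-bundles over a smooth curve.

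The pullback of the polarization of $X$ is a sum of ample classes from $S$ and $E$. By Proposition 5, the general $A_t$ is stable for the first of these. Its pullback to $S\times E$ is stable as well: a nonzero subsheaf of lower rank has negative degree on the general $S\times\{e\}$, and nonpositive degree on the general $\{x\}\times E$. The family therefore descends to a family on $X$ with stable general member. The special member is an extension that degenerates to $T_X\oplus\mathcal O_X^k$, as required.

Conversely, let $\mathcal E$ be a stable deformation of $T_X\oplus\mathcal O_X^k$. The group $G_0=\ker\chi$ acts on $E$ by translations. It acts faithfully, since its elements have fixed points on $S$ by the Lefschetz formula. So
$$f:Z=(S\times E)/G_0\longrightarrow B=E/G_0$$
is a fibre bundle with fibre $S$ over an elliptic curve, and $Z$ is an étale double cover of $X$.

Let $F_t$ be the pullback of $\mathcal E_t$ to $Z$. We have
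$$R^0f_*F_0\cong R^2f_*F_0\cong\mathcal O_B^{k+1}.$$
The sheaf $R^1f_*F_0$ is a sum of torsion line bundles, and by $(**)$ the trivial one occurs $2(h-1)$ times.

Using a Poincaré bundle, form the perfect complex $\mathcal K$ on $\operatorname{Pic}^0(B)\times C$ whose derived fibre at $(M,t)$ is $R\Gamma(Z,F_t\otimes f^*M)$. Its support is finite over $0$. After shrinking $C$, we may assume that it is finite over $C$.

Thus for every $t$ there is an $M$ such that $F_t\otimes f^*M$ has no cohomology. The Leray spectral sequence degenerates because $B$ is a curve, so no $R^if_*F_t\otimes M$ has any cohomology. Hence each $R^if_*F_t$ is a semistable vector bundle of degree $0$. By [A], it is an iterated extension of line bundles of degree $0$. By Serre duality on $Z$, the same holds for $F_t^*$.

Let $t$ be general. Then $\mathcal E_t$ is stable, and by semicontinuity $f_*F_t$ has rank at most $k+1$. If $f_*F_t$ were nonzero, the image of $f^*f_*F_t\to F_t$ would be a nonzero subsheaf of degree at least $0$ and rank at most $k+1$. This subsheaf is invariant under the covering involution, so it would destabilize $\mathcal E_t$. Hence $f_*F_t=0$. In the same way $f_*F_t^*=0$, and so $R^2f_*F_t=0$.

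The derived restriction $\mathcal K_t$ of $\mathcal K$ to $\operatorname{Pic}^0(B)\times\{t\}$ is the Fourier transform of $Rf_*F_t$. The transform of a line bundle of degree $0$ is a sheaf of length one placed in degree 1 [M1]. So for general $t$, the complex $\mathcal K_t$ has cohomology only in degree 2. On the other hand, at the point $\mathcal O_B$ the cohomology of $\mathcal K_0$ has lengths
$$k+1,\qquad 2(h-1),\qquad k+1$$
in degrees $1,2,3$.

Over a small disc around $0\in C$, take the direct summand of $\mathcal K$ supported near $(\mathcal O_B,0)$. Its direct image on the disc is a perfect complex, so the Euler characteristic of its derived fibres is constant. This constant is nonnegative, as one sees at a general $t$. At $t=0$ we get $2(h-1)-2(k+1)\ge0$, that is, $k\le h-2$. ∎

*Proof of Proposition 5.* First, $H^0(\mathcal E_t)=0$ for general $t$. Otherwise $\mathcal E$ would have a nonzero section over a neighborhood of $0\in C$. After dividing by a power of a local parameter, this section restricts to a nonzero section of $A$. That section extends to first order, so it is killed by $\xi$, contrary to the hypothesis.

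Next, $A$ is semistable of degree $0$. We claim that any proper saturated subsheaf $F\subset A$ of degree $0$ has the form $U\otimes\mathcal O_X$ for a subspace $U\subset\mathbb C^k$.

Indeed, $F\cap\mathcal O_X^k$ and the image of $F$ in $T$ both have degree at most $0$, so both have degree $0$. The first is saturated in $\mathcal O_X^k$, so it equals some $U\otimes\mathcal O_X$. If the second is nonzero, then by stability it agrees with $T$ outside a subset of codimension 2. In that case
$$0\to(\mathbb C^k/U)\otimes\mathcal O_X\to A/(U\otimes\mathcal O_X)\to T\to0$$
splits outside codimension 2, hence everywhere. Since $H^0(A^*)=0$, this gives $U=\mathbb C^k$ and $F=A$. The claim follows.

Now suppose that the general $\mathcal E_t$ is not stable. By openness of stability (cf. [HL], §2.3), the geometric generic fibre is not stable either. After a finite base change, there is then a saturated subsheaf $\mathcal F\subset\mathcal E$ of intermediate rank whose fibres have degree at least $0$. The sheaf $\mathcal F$ is reflexive, and $\mathcal E/\mathcal F$ is flat over $C$, so $\mathcal F_0\subset A$. By semistability and the claim, there is a subspace $U\ne0$ such that $\mathcal F_0\subset U\otimes\mathcal O_X$, with equality outside codimension 2.

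We show that equality holds everywhere. Near a point of $X\times\{0\}$, choose a retraction $A\to U\otimes\mathcal O_X$ and extend it to a map $\mathcal E\to U\otimes\mathcal O_{X\times C}$. Let $\varphi$ be its restriction to $\mathcal F$. By Nakayama's lemma, $\varphi$ is an isomorphism at all points of $X\times\{0\}$ outside a subset of codimension 2 in $X$. The divisor of $\det\varphi$ therefore meets $X\times\{0\}$ in codimension at least 2, so it does not meet it at all. As $\mathcal F$ is reflexive, $\varphi$ is an isomorphism near the given point. Hence $\mathcal F_0=U\otimes\mathcal O_X$.

Since $H^1(\mathcal O_X)=0$, the sections of $\mathcal F_0$ extend to the nearby fibres. So $H^0(\mathcal E_t)\ne0$ for all $t$ near $0$, which contradicts the first step. ∎

*Remarks.*

1. In contrast with Theorem 2, the bound $(*)$ is exact for a smooth anticanonical hypersurface $X$ in a smooth toric Fano fourfold $V$. Here $X$ is simply connected and $H^2(V,\mathbb C)=H^2(X,\mathbb C)$. Bott vanishing gives $H^1(T_V)=H^1(\Omega^1_V(-K_V))=0$. Since also $H^2(\Omega^3_V)=H^1(\mathcal O_V)=0$, the map $H^0(-K_V)\to H^1(T_X)$ is surjective.

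   Given $k$ satisfying $(*)$, choose $k$ line bundles on $V$ with independent classes, and let $\tilde A$ be the corresponding extension of $T_V$ by $\mathcal O_V^k$. Choose $k$ sections of $-K_V$ with independent images in $H^1(T_X)$. The map $\mathcal O_V^k\to\mathcal O_V(-K_V)$ that they define extends to $\tilde A$. Now apply Lemma 6 and Proposition 5 to $P=\tilde A|_X$, with $q$ the projection onto the normal bundle.

2. We do not know whether $T_X\oplus\mathcal O_X$ has stable deformations on every non-rigid Calabi–Yau threefold with finite fundamental group. By Theorem 3, on a counterexample the map $H^1(T_X)\to H^1(T_X|_D)$ would be injective for every nonzero effective divisor $D$.
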